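\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfe}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Chernoff bounds for random graphs with arbitrary specified degrees,\\ with applications to chromatic number and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

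\begin{document}
\maketitle

\begin{abstract}
Let $\G(n,\bfd)$ be a uniformly random simple graph with degree sequence $\bfd$. We prove that every weighted count of its edges satisfies the Chernoff--Bernstein inequality that would hold if the edges were independent, up to an absolute constant in the exponent. The only hypothesis is that $\bfd$ is graphical. The same is true for sums of bounded functions of the vertex neighbourhoods. We deduce bounds on joint and conditional edge probabilities that hold for every degree sequence.

We give two applications. First, if the average degree $d$ tends to infinity, then the chromatic number is a.a.s.\ $\Omega(d/\ln d)$, with no further condition on $\bfd$. Second, all cuts of the intersection of $\G(n,\bfd)$ with a fixed graph are close to their expectations, as soon as these expectations are of larger order than $\ln n$.
\end{abstract}

\section{Introduction}

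Let $\bfd=(d_1,\ldots,d_n)$ be a graphical sequence with $d_1\ge\cdots\ge d_n$, and let $G=\G(n,\bfd)$ be chosen uniformly from the simple graphs on $V=[n]$ with these degrees. Put
\[
M=\sum_{i=1}^n d_i,\qquad d=M/n,\qquad J(\bfd)=\sum_{i=1}^{d_1}d_i.
\]
Many arguments about the binomial random graph consist of a Chernoff bound followed by a union bound. In $\G(n,\bfd)$ the edges are dependent, and they need not be negatively correlated. The usual substitutes for independence are the configuration model~\cite{Bol} and the switching method~\cite{McK}. Using switchings, Gao and Ohapkin~\cite{GO} showed that the configuration model's upper bounds on subgraph probabilities remain approximately valid in $\G(n,\bfd)$ when $J(\bfd)=o(M)$. This condition guarantees that most attempted switchings are legal. Without it, almost all of them may be blocked, and the configuration model may look nothing like $\G(n,\bfd)$.

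In this paper we show that Chernoff bounds require no condition on the degrees.
\begin{center}
For every $\bfd$, edge counts in $\G(n,\bfd)$ obey the Chernoff--Bernstein bound\\ for independent edges, up to an absolute constant in the exponent.
\end{center}

We use the following notation. For a pair $e\in\binom V2$, let $X_e$ be the indicator that $e\in G$, and let $p_e=\ex X_e$. The neighbourhood of $v$ is $N(v)$, and $e(A)$ and $e(A,B)$ count the edges inside $A$ and between $A$ and $B$. For a graph $H$ on $V$, the events $H\subseteq G$ and $H\cap G=\emptyset$ are written $H^+$ and $H^-$. The letters $c$ and $C$ denote positive \emph{absolute} constants, which may change from line to line. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

\subsection{Main results}

\subsubsection{Concentration and subgraph probabilities}

\begin{thm}\label{thm:edges}
Let $\bfd$ be any graphical sequence, and let $w_e\in[-1,1]$ for $e\in\binom V2$. Put
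\[
Z=\sum_e w_e(X_e-p_e),\qquad s^2=\sum_e w_e^2\,p_e(1-p_e).
\]
Then $\ex e^{\lambda Z}\le e^{C\lambda^2s^2}$ for all $|\lambda|\le c$. Consequently $\Var Z\le Cs^2$, and for all $t>0$,
\[
\pr(|Z|\ge t)\le 2\exp\left(-\frac{c\,t^2}{s^2+t}\right).
\]
\end{thm}

In particular, if a set of pairs contains $\mu$ edges of $G$ in expectation and $0<\eps<1$, then it contains $(1\pm\eps)\mu$ edges with probability at least $1-2e^{-c\eps^2\mu}$. Our second result treats nonlinear statistics. It is also the main step towards Theorem~\ref{thm:edges}.

\begin{thm}\label{thm:stars}
Let $\bfd$ be any graphical sequence. For each $v\in V$ let $\phi_v$ be a function of $N(v)$ with mean zero. Put $Z=\sum_v\phi_v$ and $s^2=\sum_v\Var\phi_v$.
\begin{enumerate}
\item[(a)] $\Var Z\le Cs^2$.
\item[(b)] If $|\phi_v|\le1$ for all $v$, then $\ex e^{\lambda Z}\le e^{C\lambda^2s^2}$ for all $|\lambda|\le c$.
\end{enumerate}
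\end{thm}

Theorem~\ref{thm:edges} limits the total effect that conditioning on any event can have on the edge probabilities. We read $0/0$ as $0$ throughout.

\begin{cor}\label{cor:cond}
Let $\mathcal E$ be an event of positive probability, and let $q_e=\pr(e\in G\mid\mathcal E)$. Then
\[
\sum_e\frac{(q_e-p_e)^2}{p_e(1-p_e)+|q_e-p_e|}\le C\ln\frac1{\pr(\mathcal E)}.
\]
In particular, for any graphs $H_1$ and $H_2$ on $V$,
\begin{equation}\label{eq:joint}
\pr(H_1^+,H_2^-)\le\exp\Big(-c\sum_{e\in H_1}(1-p_e)-c\sum_{e\in H_2}p_e\Big).
\end{equation}
\end{cor}

\begin{proof}
Let $t$ be the sum to be bounded, and take $w_e=(q_e-p_e)/(p_e(1-p_e)+|q_e-p_e|)$. Then $\ex(Z\mid\mathcal E)=t\ge s^2$. Jensen's inequality gives $\pr(\mathcal E)e^{\lambda t}\le\ex e^{\lambda Z}\le e^{C\lambda^2t}$, and we take $\lambda$ to be a small constant. For~\eqref{eq:joint}, note that a summand is at least $(1-p_e)/2$ if $q_e=1$, and at least $p_e/2$ if $q_e=0$.
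\end{proof}

\begin{remark}
The closest earlier results restrict the degrees. Cook~\cite{Cook} proved concentration of the number of edges between two sets in random regular digraphs. Tail bounds for weighted edge counts in regular graphs and digraphs are due to Cook, Goldstein and Johnson~\cite{CGJ} and to Tikhomirov and Youssef~\cite{TY}. Barvinok and Hartigan~\cite{BH} treated large sets of pairs for dense tame sequences, and~\cite{GO} gives upper tail bounds when $J(\bfd)=o(M)$. For arbitrary degrees, rapid mixing of the switch chain was recently proved by Fu, Qin and Wang~\cite{FQW} for bipartite graphs and by OpenAI~\cite{OAI} for simple graphs. We use inequalities from both of these papers; see Proposition~\ref{prop:known}.
\end{remark}

\begin{remark}
Our bounds are centred at the true probabilities $p_e$, which we do not estimate. For $t\gg s^2$ the tail in Theorem~\ref{thm:edges} is exponential rather than Poisson. Hence, for containing a set of unlikely edges, \eqref{eq:joint} is weaker than the product bound of~\cite{GO} where the latter applies. We also make no claim about general Lipschitz functions of $G$.
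\end{remark}

\subsubsection{Chromatic number of $\G(n,\bfd)$}

Frieze, Krivelevich and Smyth~\cite{FKS} asked for which $\bfd$ the chromatic number $\chi(G)$ has order $d/\ln d$. They proved the lower bound when $d_1^4=o(M)$, and Gao and Ohapkin~\cite{GO} weakened this hypothesis to $J(\bfd)=o(M)$. We remove it.

\begin{thm}\label{thm:chrom}
For every graphical sequence with average degree $d\ge C$,
\[
\pr\big(\chi(G)<c\,d/\ln d\big)\le e^{-cd}.
\]
In particular, if $d\to\infty$ then a.a.s.\ $\chi(G)=\Omega(d/\ln d)$.
\end{thm}

The corresponding upper bound does need some hypothesis, as the complete graph shows.

\subsubsection{Connectivity of $\G(n,\bfd)$}

The connectivity transition was located in~\cite{GO} for $J(\bfd)=o(M)$. Addario-Berry, Reed and Yuan~\cite{ARY} then extended the sufficient condition to all degree sequences. The next result controls the size of every cut, even when only the pairs in a prescribed graph $\Gamma$ may be used.

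\begin{thm}\label{thm:cuts}
Let $\bfd$ be graphical, let $\Gamma$ be a graph on $V$, and let $0<\eps<1$. For $\emptyset\ne S\subsetneq V$, let $\mu(S)$ be the expected number of edges of $G\cap\Gamma$ between $S$ and $V\setminus S$. Suppose that $\mu_*=\min_S\mu(S)\ge C\eps^{-2}\ln n$. Then, with probability at least $1-1/n$, every such cut has $(1\pm\eps)\mu(S)$ edges. In particular, the edge connectivity of $G\cap\Gamma$ is then $(1\pm\eps)\mu_*$.
\end{thm}

\subsection{Degree sequences covered}

The results apply to sequences with linear degrees, to sparse sequences in which a few hubs carry most of the edges, and to sequences on or near the boundary of the Erd\H{o}s--Gallai conditions.

They also cover uniform bipartite graphs with given degrees, that is, $0$--$1$ matrices with given margins. Indeed, if the parts are $A$ and $B$, add all edges inside $A$. Every graph with the resulting degrees has $e(A)-e(B)=\binom{|A|}2$, so $A$ is a clique and $B$ is independent.

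It matters that every pair of vertices is allowed to be an edge. For a uniform perfect matching of a long even cycle, the analogue of Theorem~\ref{thm:edges} is false.

\smallskip
Theorem~\ref{thm:chrom} is deduced from Theorem~\ref{thm:edges} in Section~\ref{sec:chrom}. Theorems~\ref{thm:stars} and~\ref{thm:edges} are proved in Sections~\ref{sec:stars} and~\ref{sec:edges}, and Theorem~\ref{thm:cuts} in Section~\ref{sec:cuts}.

\section{Proof of Theorem~\ref{thm:chrom}: chromatic number}\label{sec:chrom}

Let $u<v$, and condition on the graph induced by $V\setminus\{u,v\}$. The other vertices that are adjacent to exactly one of $u,v$ are then divided uniformly between them, and $u$ receives at least half. Hence $p_{uw}\ge p_{vw}$ for all $w\ne u,v$. Put
\[
\kappa=\max\big\{1,\ \max_{k\ge2}k\,p_{k-1,k}\big\}.
\]
By this monotonicity, $p_{uv}\le\kappa/u$ whenever $u<v$.

\begin{claim}\label{c:kappa}
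$d\le C\kappa$.
\end{claim}

For large $d$, the claim gives an index $k\ge\kappa\ge d/C$ with $kp_{k-1,k}=\kappa$. Every pair in $[k]$ then has probability at least $\kappa/k$. Let $t=\lfloor c_1\kappa/\ln\kappa\rfloor$ for a small constant $c_1$. Any $t$-colouring of $[k]$ has at least $k^2/(4t)$ monochromatic pairs. By~\eqref{eq:joint}, it is proper with probability at most $\exp(-c\kappa k/(4t))\le\kappa^{-2k}$. There are at most $\kappa^k$ such colourings, so $\pr(\chi(G)\le t)\le\kappa^{-k}\le e^{-\kappa}$. This proves the theorem.

\begin{proof}[Proof of Claim~\ref{c:kappa}]
Choose $k$ to maximise $\gamma=\ex e([k])/k$, so that $d/2\le\gamma<k/2$. We show that $\gamma\le C\kappa$, and may assume that $\gamma/\kappa$ is large. Let $k_0=\lceil10\kappa\rceil$, and put
\[
A=\{u:k_0<u\le k/2\},\qquad B=\{u:k/2<u\le k\}.
\]
Then $\ex e(A)\le\gamma k/2$ and $\ex e(B)\le\kappa k$, and at most $k_0k$ pairs in $[k]$ meet $[k_0]$. Hence $m:=\ex e(A,B)\ge\gamma k/4$.

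Let $F$ count the quadruples of distinct vertices $a,a'\in A$ and $b,b'\in B$ with $ab,a'b'\in G$ and $aa',bb'\notin G$. Switching these edges and non-edges, and using the variance bound in Theorem~\ref{thm:edges}, we get
\begin{equation}\label{eq:F}
\ex F\le4\,\ex\big(e(A)e(B)\big)\le C\gamma\kappa k^2.
\end{equation}
For $a\in A$, let $x_a=|N(a)\cap B|$ and $\mu_a=\ex x_a$, and put $X_{aa}=1$. Define $F_A=\sum_{a,a'\in A}X_{aa'}x_ax_{a'}$, and define $F_B$ symmetrically. Then $F\ge e(A,B)^2-F_A-F_B$, and
\[
F_A\le\sum_{a,a'\in A}X_{aa'}\mu_a\mu_{a'}+\big(e(A,B)+m\big)\sum_{a\in A}|x_a-\mu_a|.
\]
The first term has expectation at most $m^2/10+km$. Since $\Var x_a\le C\mu_a$ and $\Var e(A,B)\le Cm$, the second has expectation at most $Cm\sqrt{km}$, by Cauchy--Schwarz. The same bounds hold for $F_B$. As $m/k\ge\gamma/4$ is large, $\ex F\ge m^2/2\ge\gamma^2k^2/32$. Comparing this with~\eqref{eq:F} gives $\gamma\le C\kappa$.
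\end{proof}

\section{Proof of Theorem~\ref{thm:stars}: sums over neighbourhoods}\label{sec:stars}

\subsection{Proof techniques, known and new}

Theorem~\ref{thm:stars}(a) says that the neighbourhoods are \emph{spectrally independent}, in the variance form~\cite{AJKPV} of the notion introduced in~\cite{ALO}. We work with neighbourhoods because conditioning on one of them leaves a uniform graph with given degrees, whereas conditioning on an edge does not.

Our starting point is the analysis in~\cite{FQW,OAI} of \emph{trades}, which resample the edges at two vertices. That analysis follows Caputo's method~\cite{Cap} of expanding the square of the generator. For matrices, a trade changes only two rows, and we show that this quickly gives spectral independence of the rows (Lemma~\ref{lem:matrix}). In a graph, a trade can change every neighbourhood. To overcome this, we prove that resampling the edges across a random cut has spectral gap at least an absolute constant (Proposition~\ref{prop:cut}). This reduces graphs to matrices.

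Part (b) then follows from a general lemma on tilted measures (Lemma~\ref{lem:tilt}). Its proof uses the thinning behind the field dynamics~\cite{CFYZ,CE}, and a self-improving inequality in the spirit of~\cite{AKV}. For Chernoff bounds under the stronger hypothesis of $\ell_\infty$-independence, see~\cite{KKS}.

\subsection{Spectral independence}

Call finitely valued random variables $Y_1,\ldots,Y_n$ \emph{$\eta$-independent} if
\begin{equation}\label{eq:SI}
\Var\Big(\sum_v\phi_v(Y_v)\Big)\le\eta\sum_v\Var\phi_v(Y_v)\qquad\text{for all functions }\phi_1,\ldots,\phi_n.
\end{equation}
A linear map and its adjoint have the same norm, so~\eqref{eq:SI} is equivalent to
\[
\sum_v\Var\ex(f\mid Y_v)\le\eta\Var f\qquad\text{for all } f=f(Y_1,\ldots,Y_n).
\]
A \emph{pinning} is a conditioning on a possible value of $Y_S=(Y_v)_{v\in S}$, where $S$ may be empty. The following lemma is standard.

\begin{lemma}\label{lem:pin}
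Suppose that $Y_1,\ldots,Y_n$ are $\eta$-independent under every pinning. Let $S$ contain each index independently with probability at most $\rho<1$. Then $\ex\Var(f\mid S,Y_S)\ge(1-\rho)^\eta\Var f$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that all the probabilities equal $\rho$. Call the left side $F(\rho)$. Then
\[
-(1-\rho)F'(\rho)=\ex\sum_{v\notin S}\Var\big(\ex(f\mid S,Y_S,Y_v)\mid S,Y_S\big)\le\eta F(\rho),
\]
and the result follows by integration.
\end{proof}

\begin{lemma}\label{lem:tilt}
Suppose that $Y_1,\ldots,Y_n$ are $\eta$-independent under every pinning, where $\eta\ge1$. Let $\phi_v=\phi_v(Y_v)$ have mean zero and satisfy $|\phi_v|\le1$. Then, for $|\lambda|\le1/(12\eta)$,
\[
\ln\ex\exp\Big(\lambda\sum_v\phi_v\Big)\le2\eta\lambda^2\sum_v\ex\phi_v^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal T_\eps$ be the set of laws obtained by taking a pinning and reweighting it by a product $\prod_vf_v(Y_v)$ with $1\le f_v\le1+\eps$. This set is closed under pinning. Let $\eta(\eps)\le n$ be the least constant for which~\eqref{eq:SI} holds throughout $\mathcal T_\eps$. Then $\eta(0)\le\eta$. Also $\eta(\eps)$ is continuous, since changing each $f_v$ by a factor close to $1$ changes all variances by a factor uniformly close to $1$.

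Let $Y$ have law $\nu\in\mathcal T_\eps$, where $0<\eps<1$. Let $S'$ contain each index independently with probability $\eps$. Form $S\subseteq S'$ by keeping each $v\in S'$ with probability $(1-1/f_v(Y_v))/\eps$. Given $Y$, the probability of $S$ is $\prod_{v\in S}(f_v-1)/\prod_vf_v$. So the weights cancel, and the law of $Y$ given $(S,Y_S)$ is an unweighted pinning. Moreover, $(S,Y_S)$ is a function of $(S',Y_{S'})$ and independent randomness. Hence, for any $u=\sum_v\psi_v(Y_v)$, Lemma~\ref{lem:pin} gives
\[
(1-\eps)^{\eta(\eps)}\Var_\nu u\le\ex\Var_\nu(u\mid S',Y_{S'})\le\ex\Var_\nu(u\mid S,Y_S)\le\eta\sum_v\Var_\nu\psi_v.
\]
Thus $\eta(\eps)(1-\eps)^{\eta(\eps)}\le\eta$. For $\eps\le1/(5\eta)$ this rules out $\eta(\eps)=2\eta$. By continuity, $\eta(\eps)<2\eta$ on this whole range.

For $|\lambda|\le1/(12\eta)$, the law tilted by $\exp(\lambda\sum_v\phi_v)$ belongs to $\mathcal T_{1/(5\eta)}$. Indicate it by a subscript $\lambda$, and put $b(\lambda)=\ex_\lambda\sum_v\phi_v^2$. By Cauchy--Schwarz and $\phi_v^4\le\phi_v^2$,
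\[
|b'(\lambda)|=\Big|\Cov_\lambda\Big(\sum_v\phi_v,\sum_v\phi_v^2\Big)\Big|\le2\eta\,b(\lambda),
\]
so $b(\lambda)\le2b(0)$. The function to be bounded vanishes at $0$ together with its derivative, and its second derivative is $\Var_\lambda\sum_v\phi_v\le2\eta b(\lambda)\le4\eta b(0)$.
\end{proof}

\subsection{Trades}

We work with real functions of $G$, with $\ip fg=\ex fg$, and write $\preceq$ for the order on quadratic forms. For disjoint $A,B\subseteq V$, the \emph{block} $A\times B$ is the set of pairs with one end in each. Define the orthogonal projection
\[
Q_{A,B}f=f-\ex(f\mid X_e:e\notin A\times B),\qquad\text{and put}\qquad Q_A=Q_{A,V\setminus A}.
\]
Given everything outside a block, the block is a uniform $0$--$1$ matrix with fixed margins. We use two elementary facts.
\begin{itemize}
\item Enlarging a block enlarges the range of its projection.
\item If two blocks have no pair in common, their projections commute. Indeed, the blocks are independent given their margins and everything outside them.
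\end{itemize}

In the rest of this section, $a$ and $b$ denote pairs of vertices, and $h_a=Q_a$. Given everything outside $a\times(V\setminus a)$, call $k\notin a$ a \emph{singleton} if it has exactly one neighbour in $a$, and let $x_k\in\{0,1\}$ record which one. The vector $x$ is uniform subject to a fixed sum. We call this conditional space an \emph{$a$-slice}. For $b=\{k,l\}$ disjoint from $a$, let $U_{ab}$ act on each $a$-slice as the orthogonal projection onto the span of the centred indicator of $\{x_k=x_l\}$. It acts as $0$ if $k$ and $l$ are not both singletons.

For a function $g$ and $j=0,1,2$, put
\[
\beta_j=\sum_{(a,b):\,|a\cap b|=j}\ip{h_ag}{h_bg},\qquad\text{so that}\qquad\beta_0+\beta_1+\beta_2=\Big\|\sum_ah_ag\Big\|^2.
\]
Part (a) of the next proposition is Theorem~5.1 of~\cite{FQW}, in the form derived in the proof of Lemma~4.1 there. Parts (b) and (c) are proved in~\cite[Sections 4--6]{OAI}.

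\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(a)] For a uniform $0$--$1$ matrix with given margins and a pair $a$ of rows, let $R_ag=g-\ex(g\mid\text{rows outside }a)$. Then $\sum_{|a\cap b|=1}\ip{R_ag}{R_bg}\ge0$ for every $g$.
\item[(b)] For every function $g$ of $\G(n,\bfd)$, we have $\beta_0\ge0$ and $\beta_1\ge0$.
\item[(c)] For every such $g$ and all disjoint pairs $a,b$,
\[
\ip{h_ag}{h_bg}\ge\|Q_{a,b}g\|^2-\tfrac12\|U_{ab}g\|^2-\tfrac12\|U_{ba}g\|^2.
\]
\end{enumerate}
\end{prop}

It is classical that switchings connect all matrices with given margins, and all graphs with given degrees. So $\sum_aR_a$ and $\sum_ah_a$ are invertible on functions of mean zero.

\begin{lemma}\label{lem:matrix}
The rows of a uniform $0$--$1$ matrix with given margins are $2$-independent, and so are its columns. For disjoint $A,B\subseteq V$ we have
\begin{equation}\label{eq:poincare}
Q_{A,B}\preceq\sum_{a\subseteq A}Q_{a,B}.
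\end{equation}
Furthermore, if $W$ contains each vertex of $B$ independently with probability at most $\rho$, then
\begin{equation}\label{eq:freeze}
\ex_W\big(Q_{A,B}-Q_{A,B\setminus W}\big)\preceq2\rho\,I.
\end{equation}
\end{lemma}

\begin{proof}
Write a function of mean zero as $f=\sum_aR_ag$, and let $\alpha_j=\sum_{|a\cap b|=j}\ip{R_ag}{R_bg}$. Then $\alpha_1\ge0$ by Proposition~\ref{prop:known}(a), and $\alpha_0\ge0$ because $R_a$ and $R_b$ commute for disjoint $a,b$. If $i\notin a$, then $\ex(R_ag\mid\text{row }i)=0$. Therefore
\[
\sum_i\|\ex(f\mid\text{row }i)\|^2\le\sum_i\Big\|\sum_{a\ni i}R_ag\Big\|^2=\alpha_1+2\alpha_2\le2\|f\|^2.
\]
This proves the first assertion for rows, and by transposition for columns.

Next, $\|f\|^2\ge\alpha_2=\ip gf$, so every nonzero eigenvalue of $\sum_aR_a$ is at least $1$, as in~\cite{FQW}. Applied to the block $A\times B$, this is~\eqref{eq:poincare}. Finally, pinning columns leaves a uniform matrix with given margins. So~\eqref{eq:freeze} follows from Lemma~\ref{lem:pin} with $\eta=2$ (it is trivial if $\rho\ge1$).
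\end{proof}

We also need a quantitative form of the inequality $\beta_0\ge0$. The proof refines the slice comparison of~\cite{OAI}.

\begin{lemma}\label{lem:second}
For every $g$, $\displaystyle\sum_{(a,b):\,a\cap b=\emptyset}\|Q_{b,V\setminus(a\cup b)}h_ag\|^2\le\beta_0+3\beta_2$.
\end{lemma}

\begin{proof}
Fix disjoint $a,b$, and let $B=V\setminus(a\cup b)$. The projections $Q_{a,B}$ and $Q_{b,B}$ commute with each other and with $h_a$, $h_b$ and $Q_{a,b}$. They also commute with $U_{ab}$ and $U_{ba}$, because resampling $a\times B$ or $b\times B$ does not change the centred indicators that define these operators. Write $g=g_1+g_2+g_3$, where
\[
g_1=Q_{b,B}g,\qquad g_2=Q_{a,B}(I-Q_{b,B})g,\qquad g_3=(I-Q_{a,B})(I-Q_{b,B})g.
\]
Then $\ip{h_ag}{h_bg}=\sum_i\ip{h_ag_i}{h_bg_i}$. As $h_bg_1=g_1$, the first term equals $\|Q_{b,B}h_ag\|^2$. As $h_ag_2=g_2$, the second equals $\|h_bg_2\|^2\ge\|Q_{a,b}g_2\|^2$. Applying Proposition~\ref{prop:known}(c) to $g_3$, we obtain
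\begin{equation}\label{eq:ab}
\ip{h_ag}{h_bg}\ge\|Q_{b,B}h_ag\|^2+\|D_{ba}g\|^2-\tfrac12\|U_{ab}g\|^2-\tfrac12\|U_{ba}g\|^2,
\end{equation}
where $D_{ba}=(I-Q_{b,B})Q_{a,b}$.

Now fix $b$ and a $b$-slice with $N$ singletons and more than one point. On this slice, $D_{ba}$ is the projection onto $x_i-x_j$ if $a=\{i,j\}$ consists of singletons, and is $0$ otherwise. Under permutations of the coordinates, the centred polynomials of degree at most two on the slice split into inequivalent irreducible spaces $L_1$ and $L_2$ (see~\cite{Fil}). Here $L_1$ consists of the linear ones and has dimension $N-1$, while $L_2$ is either zero or has dimension $N(N-3)/2$ with $N\ge4$.

Both $\sum_aD_{ba}$ and $\sum_aU_{ba}$ commute with these permutations. The first has range $L_1$ and trace $\binom N2$, so it equals $N/2$ on $L_1$. The second is positive semidefinite, has range inside $L_1\oplus L_2$, and has trace at most $\binom N2$. So it is at most $N/2$ on $L_1$, and at most $(N-1)/(N-3)\le3$ on $L_2$. Hence $\sum_a(U_{ba}-D_{ba})\preceq3h_b$. Summing~\eqref{eq:ab} over $(a,b)$ gives the lemma.
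\end{proof}

\subsection{Resampling a random cut}

From now on $\bE$ denotes expectation over auxiliary random vertex sets. For a function $Y$ of $G$ that also depends on these sets, put $\tn Y^2=\bE\|Y\|^2$.

\begin{prop}\label{prop:cut}
There is an absolute constant $\theta>0$ with the following property. If $K$ contains each vertex independently with probability $\theta$, then $\Var f\le C\,\tn{Q_Kf}^2$ for every function $f$ of $\G(n,\bfd)$.
\end{prop}

\begin{proof}
Assume that $\ex f=0$ and $\|f\|=1$, and write $f=\sum_ah_ag$. Then $\beta_0,\beta_1,\beta_2$ are nonnegative and sum to $1$. We construct a random function in the range of $Q_K$ that has bounded norm and whose average is close to $f$. We start with sets $K$ of size two, and repeatedly double the density of $K$.

Let $K_0=V$, and obtain $K_l$ from $K_{l-1}$ by keeping each vertex independently with probability $1/2$. Put $\theta_l=2^{-l}$ and $\bE_m=\bE(\,\cdot\mid K_m)$, and define
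\[
A_l=\theta_l^{-2}\sum_{a\subseteq K_l}h_ag,\qquad P_l=Q_{K_l}-Q_{K_l,V\setminus K_{l-1}}.
\]
Then $A_0=f$, and $\bE_mA_l=A_m$ for $l\ge m$. Also
\begin{equation}\label{eq:A}
\tn{A_l}^2=\theta_l^{-4}\big(\theta_l^2\beta_2+\theta_l^3\beta_1+\theta_l^4\beta_0\big)\le\theta_l^{-2}.
\end{equation}

\begin{claim}\label{c:loss}
Let $l>m\ge0$.
\begin{enumerate}
\item[(a)] If $Y$ depends on the random sets only through $K_l$, then $\tn{\bE_mP_lY}\le C\theta_l\theta_m^{-1/2}\tn Y$.
\item[(b)] $\tn{\bE_mP_lA_l}\le C\theta_l^{1/8}\theta_m^{-1}$.
\end{enumerate}
\end{claim}

Fix an integer $L$ that is sufficiently large in terms of $n$, and define
\[
Z_L=A_L\ind{|K_L|=2},\qquad Z_{l-1}=\bE_{l-1}(I-P_l)Z_l\quad(1\le l\le L).
\]
Each $Z_l$ lies in the range of $Q_{K_l}$. This is clear for $l=L$. If it holds for $l$, then $(I-P_l)Z_l=Q_{K_l,V\setminus K_{l-1}}Z_l$ lies in the range of $Q_{K_{l-1}}$, and hence so does $Z_{l-1}$.

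Put $\Delta_l=Z_l-A_l$ and $r_l=\theta_l\tn{\Delta_l}$. Since $(K_l)$ is a Markov chain,
\begin{equation}\label{eq:tele}
\Delta_m=\bE_m\Delta_L-\sum_{l=m+1}^L\bE_mP_l(A_l+\Delta_l).
\end{equation}
We have $\sum_a\|h_ag\|\le n$, so $\|\Delta_L\|\le n\theta_L^{-2}\ind{|K_L|\ge3}$. Hence $\|\bE_m\Delta_L\|\le n^4\theta_L\theta_m^{-3}\ind{|K_m|\ge3}$. It follows that $\theta_m\tn{\bE_m\Delta_L}\le n^6\theta_L^{1/2}\le\theta_L^{1/8}$ for all $m\le L$. Now~\eqref{eq:tele} and Claim~\ref{c:loss} give
\[
r_m\le C_1\theta_m^{1/8}\Big(1+\sum_{l=m+1}^Lr_l\Big)
\]
with $C_1$ absolute. Choose an absolute constant $m_0$ with $2C_1\sum_{l\ge m_0}\theta_l^{1/8}\le1$. By downward induction, $r_m\le2C_1\theta_m^{1/8}\le1$ for $m_0\le m\le L$. By~\eqref{eq:A}, $\tn{Z_m}\le2/\theta_m$ for these $m$.

Next apply $\bE_0$ to~\eqref{eq:tele}, and use Claim~\ref{c:loss} with $0$ in place of $m$. For $m_0\le m\le L$ this gives
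\[
\|\bE Z_m-f\|\le\theta_L^{1/8}+C\sum_{l=m+1}^L\big(\theta_l^{1/8}+r_l\big)\le C\theta_m^{1/8}.
\]
Take $m$ to be an absolute constant for which the right side is at most $1/2$. Then
\[
\tfrac12\le\bE\ip f{Z_m}=\bE\ip{Q_{K_m}f}{Z_m}\le2\theta_m^{-1}\tn{Q_{K_m}f},
\]
which proves the proposition with $\theta=\theta_m$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:loss}]
Write $K=K_l$, $J=K_m$, $\theta=\theta_l$ and $\rho=\theta_l/\theta_m\le1/2$. Let $T(K,J)=\bE(P_l\mid K,J)$.

(a) Given $K$ and $J$, the set $K_{l-1}\setminus K$ contains each vertex of $J\setminus K$ independently with probability $\rho/(1-\rho)\le2\rho$. So $0\preceq T\preceq4\rho I$ by~\eqref{eq:freeze}. The range of $P_l$ lies in the range of the projection $P'=Q_K-Q_{K,V\setminus J}$, and so $T=TP'$. Given $K$ alone, $J$ contains each other vertex independently with probability at most $\theta_m$. Using~\eqref{eq:freeze} again,
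\begin{equation}\label{eq:y}
\tn{TY}^2\le16\rho^2\tn{P'Y}^2\le32\rho^2\theta_m\tn Y^2.
\end{equation}
As $\bE_mP_lY=\bE(TY\mid J)$, part (a) follows.

(b) Write $A(K)$ for $A_l$, and let $y=T(K,J)A(K)$. By~\eqref{eq:A} and~\eqref{eq:y}, $\tn y^2\le32/\theta_m$. Split $J$ into $1/\rho$ parts $K^1,K^2,\ldots$ by giving its vertices independent uniform labels. Each $(K^i,J)$ has the same law as $(K,J)$. Put $y_i=T(K^i,J)A(K^i)$. By Jensen's inequality,
\begin{equation}\label{eq:two}
\tn{\bE(y\mid J)}^2\le\bE\Big\|\rho\sum_iy_i\Big\|^2\le\rho\tn y^2+|\bE\ip{y_1}{y_2}|.
\end{equation}
Form $W$ by adding to $K^1$ each vertex outside $K^1\cup K^2$ independently with probability $\sqrt\theta$. Let
\[
Q^*=Q_{K^2,V\setminus(K^2\cup W)}.
\]
Given $K^2$ and $J$, the set $W$ contains each vertex outside $K^2$ independently with probability at most $2\rho+\sqrt\theta$. Since $y_2$ lies in the range of $Q_{K^2}$, \eqref{eq:freeze} gives $\tn{y_2-Q^*y_2}^2\le2(2\rho+\sqrt\theta)\tn y^2$. The block of $Q^*$ avoids $K^1$, so $Q^*$ commutes with $T(K^1,J)$. Hence $\|Q^*y_1\|\le4\rho\|Q^*A(K^1)\|$, and
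\begin{equation}\label{eq:inner}
|\bE\ip{y_1}{y_2}|\le4\rho\,\tn{Q^*A(K^1)}\,\tn y+C\big(\rho^{1/2}+\theta^{1/4}\big)\tn y^2.
\end{equation}

It remains to bound $\tn{Q^*A(K^1)}$. Each vertex lies in $W$ with probability $w=\theta+(1-2\theta)\sqrt\theta\ge\sqrt\theta/2$. Given $K^2$ and $W$, but not $J$, the set $K^1$ contains each vertex of $W$ independently with probability $q=\theta/w\le2\sqrt\theta$. Put $F_a=Q^*h_ag$ for $a\subseteq W$, and $F_a=0$ otherwise. Expanding the square gives
\[
\bE\Big(\Big\|\sum_{a\subseteq K^1}F_a\Big\|^2\,\Big|\,K^2,W\Big)
=q^2(1-q)^2\sum_a\|F_a\|^2+q^3(1-q)\sum_{i}\Big\|\sum_{a\ni i}F_a\Big\|^2+q^4\Big\|\sum_aF_a\Big\|^2.
\]
By~\eqref{eq:poincare}, $\|F_a\|^2\le\sum_{b\subseteq K^2}\|Q_{b,V\setminus(a\cup b)}h_ag\|^2$ for $a\subseteq W$. So Lemma~\ref{lem:second} gives $\bE\sum_a\|F_a\|^2\le3w^2\theta^2$. In the other two terms we discard the projection $Q^*$, and get
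\[
\bE\sum_i\Big\|\sum_{a\ni i}F_a\Big\|^2\le2w^2\beta_2+w^3\beta_1\le2w^2,\qquad
\bE\Big\|\sum_aF_a\Big\|^2\le w^2\beta_2+w^3\beta_1+w^4\beta_0\le w^2.
\]
Since $qw=\theta$, it follows that $\tn{Q^*A(K^1)}^2\le\theta^{-4}(3\theta^4+3\theta^2q)\le9\theta^{-3/2}$. Substituting into~\eqref{eq:inner} and~\eqref{eq:two},
\[
\tn{\bE(y\mid J)}^2\le C\Big(\rho\,\theta^{-3/4}\theta_m^{-1/2}+\big(\rho^{1/2}+\theta^{1/4}\big)\theta_m^{-1}\Big)\le C\theta^{1/4}\theta_m^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Fix $K$, and condition on everything outside the block $K\times(V\setminus K)$. Then $\phi_v$ is a function of one row if $v\in K$, and of one column otherwise. By Lemma~\ref{lem:matrix},
\[
\|Q_KZ\|^2\le2\Big\|Q_K\sum_{v\in K}\phi_v\Big\|^2+2\Big\|Q_K\sum_{v\notin K}\phi_v\Big\|^2\le4s^2.
\]
Proposition~\ref{prop:cut} now gives (a). Thus the neighbourhoods are $\eta$-independent for an absolute constant $\eta\ge2$. If the neighbourhoods of a set $S$ are pinned, then $G-S$ is again uniform with given degrees. So $\eta$-independence holds under every pinning, and (b) follows from Lemma~\ref{lem:tilt}.
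\end{proof}

\section{Proof of Theorem~\ref{thm:edges}: sums over edges}\label{sec:edges}

A weighted edge count is a sum of functions of the neighbourhoods, but these functions can be large, so Theorem~\ref{thm:stars}(b) does not apply directly. We control their large values through the difference of two independent copies of $G$.

\subsection{Balanced signings}

Let $\bfe_1,\ldots,\bfe_k$ be the standard basis of $\mathbb R^k$.

\begin{lemma}\label{lem:sign}
Let $b_1,\ldots,b_m\in\mathbb Z^k$ each have the form $\pm\bfe_u\pm\bfe_v$, where $u=v$ is allowed. Let $\sigma$ be uniform on $\{\pm1\}^m$, and suppose that the event $\B=\{\sum_j\sigma_jb_j=0\}$ has positive probability. Then, for all $\tau\in\mathbb R^m$,
\[
\ex(e^{\tau\cdot\sigma}\mid\B)\le\exp\big(Ck+\|\tau\|_2^2\big).
\]
\end{lemma}

\begin{proof}
If $|\tau_j|>1$ then $\tau_j\sigma_j\le\tau_j^2$, so we may assume that all $|\tau_j|\le1$. Let $\pr_\tau$ be the product law tilted by $e^{\tau\cdot\sigma}$. The left side equals $\prod_j\cosh\tau_j\cdot\pr_\tau(\B)/\pr(\B)$. With $L=I+\sum_jb_jb_j^T$, the lemma therefore follows from the next two claims.
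\end{proof}

\begin{claim}\label{c:upper}
$\pr_\tau(\B)\le C^k(\det L)^{-1/2}$.
\end{claim}

\begin{claim}\label{c:lower}
$\pr(\B)\ge c^k(\det L)^{-1/2}$.
\end{claim}

When every $b_j$ has the form $\bfe_u-\bfe_v$, the event $\B$ describes Eulerian orientations. For these, a Fourier bound of the kind in Claim~\ref{c:upper} appears in~\cite{IMZ}, and the pairing device in the proof of Claim~\ref{c:lower} was used by Schrijver~\cite{Sch}.

\begin{proof}[Proof of Claim~\ref{c:upper}]
We have $|\ex_\tau e^{ix\sigma_j}|^2=1-\sin^2x/\cosh^2\tau_j\le\exp(-\frac13\sin^2x)$. By Fourier inversion,
\[
\pr_\tau(\B)\le\int_{[0,1]^k}\exp\Big(-\frac16\sum_j\sin^2(2\pi b_j\cdot x)\Big)\,dx.
\]
Divide the domain into $100^k$ equal cubes, and consider one with centre $x_0$. There are integers $n_j$ with $|2b_j\cdot x-n_j|\le0.52$ throughout this cube, and so $\sin^2(2\pi b_j\cdot x)\ge(2b_j\cdot x-n_j)^2$. On the cube, the integrand is therefore at most
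\[
e^k\exp\Big(-\frac16\Big(4\|x-x_0\|_2^2+\sum_j(2b_j\cdot x-n_j)^2\Big)\Big).
\]
The inner bracket is nonnegative and has quadratic part $4x^TLx$. So the integral of this function over $\mathbb R^k$ is at most $C^k(\det L)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:lower}]
Discard the zero vectors, and regard the others as the edges and loops of a multigraph on $[k]$. Both sides factorise over its components, so we may assume that it is connected. Since $\pr(\B)>0$,
\begin{equation}\label{eq:parity}
\text{the coordinates of }\textstyle\sum_jb_j\text{ are even, and their sum is divisible by }4.
\end{equation}
Here we used that~\eqref{eq:parity} is unaffected by changing the signs of the $b_j$. We prove by induction on $k$ that connectedness and~\eqref{eq:parity} imply $\pr(\B)\ge c_0^k(\det L)^{-1/2}$, for a small absolute constant $c_0$. If $k=1$, there is an even number $q$ of loops, and $\pr(\B)\ge c(1+4q)^{-1/2}$, as required.

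Let $k\ge2$. For a vertex $v$, let $\ell(v)$ be the sum of $b_j^TL^{-1}b_j$ over the edges and loops at $v$, and let $r(v)$ be the number of components left when $v$ is deleted. Then $\sum_v\ell(v)\le2\operatorname{tr}(I-L^{-1})\le2k$. Also $\sum_vr(v)\le2k$, because $r(v)$ is at most the degree of $v$ in a spanning tree. Fix $v$ with $\ell(v)+r(v)\le4$.

After changing signs, the vectors at $v$ consist of $q$ loops $2\bfe_v$, and $2s\ge2$ edges $b_j=\bfe_v+a_j$ with $a_j=\pm\bfe_u$ and $u\ne v$. Let $\B_v$ be the event that coordinate $v$ of $\sum_j\sigma_jb_j$ vanishes. This says that $S/2=-S'$, where $S$ and $S'$ are independent sums of $2s$ and $q$ random signs. For every integer $i\equiv q\pmod2$ with $|i|\le\min\{\sqrt s,\sqrt{q+1}\}$, we have $\pr(S/2=i)\ge c/\sqrt s$ and $\pr(S'=-i)\ge c/\sqrt{q+1}$. Summing over $i$,
\begin{equation}\label{eq:Bv}
\pr(\B_v)\ge c(1+2s+4q)^{-1/2}=cL_{vv}^{-1/2}.
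\end{equation}

Condition on $\B_v$. Give each half-edge at $v$ the sign $\sigma_j$ of its edge or loop, and pair the positive half-edges with the negative ones uniformly at random. The number of such pairings does not depend on $\sigma$. So, given the pairing, $\sigma$ is uniform subject to paired half-edges having opposite signs. The pairing links the vectors at $v$ into closed chains of loops, which contribute zero to $\sum_j\sigma_jb_j$, and $s$ open chains. An open chain with end edges $b_i,b_j$ has one free sign $\sigma_i$. It contributes $\sigma_ib'$, where
\[
b'=a_i-a_j=b_i-b_j\qquad\text{or}\qquad b'=a_i+a_j=b_i+b_j-2\bfe_v,
\]
according as it contains an even or an odd number of loops. Replace the vectors at $v$ by these vectors $b'$. This gives a random system on $k-1$ vertices that still satisfies~\eqref{eq:parity}. If $\B'$ and $L'$ are its event and its matrix, then
\begin{equation}\label{eq:rec}
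\pr(\B)=\pr(\B_v)\cdot\ex\,\pr(\B'),
\end{equation}
where the expectation is over the pairing.

The new multigraph is connected with probability at least $1/8$. Indeed, by symmetry the open chains induce a uniform perfect matching of the $2s$ edges at $v$. Group these edges by the component that they enter when $v$ is deleted. There are at most four groups, and by~\eqref{eq:parity} each has positive even size. Expose the partner of an edge in a smallest group. With probability at least $1/2$ it lies in another group. The two groups then merge, and the merged group again has a positive even number of unmatched edges. At most three such steps are needed.

Finally we bound $\det L'$. Let $L^+=L+2\sum b_jb_j^T$, where the sum is over the vectors at $v$. Then $\det L^+\le e^{2\ell(v)}\det L\le e^8\det L$. Each $b'$ is a signed sum of at most three vectors from its own chain. By Cauchy--Schwarz, $x^TL'x\le z^TL^+z$ whenever $z\in\mathbb R^k$ agrees with $x$ outside coordinate $v$. Minimising over $z_v$ shows that $L'$ is dominated by the Schur complement of $L^+$ at $v$. Hence
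\[
\det L'\le\det L^+/L^+_{vv}\le e^8\det L/L_{vv}.
\]
By~\eqref{eq:Bv}, \eqref{eq:rec} and the induction hypothesis, $\pr(\B)\ge(ce^{-4}/8)\,c_0^{k-1}(\det L)^{-1/2}$. This completes the induction if $c_0\le ce^{-4}/8$.
\end{proof}

\subsection{Two independent copies}

We now prove Theorem~\ref{thm:edges}. For an arbitrary real vector $w$, put
\[
\Lambda(w)=\ln\ex\exp\Big(\sum_ew_e(X_e-p_e)\Big),\qquad s^2(w)=\sum_ew_e^2\,p_e(1-p_e).
\]
Let $G'$ be an independent copy of $G$, with edge indicators $X'_e$. Define
\[
\sigma_e=X_e-X'_e,\qquad\xi_v=\sum_{e\ni v}w_e\sigma_e,\qquad W_v=\sum_{e\ni v}w_e^2\sigma_e^2,\qquad W=\sum_vW_v.
\]
Note that $\ex W=4s^2(w)$. Let $\cS=(X_e+X'_e)_e$. Given $\cS$, the numbers $W_v$ are fixed, and $\sigma$ is a uniform signing of the edges of $G\triangle G'$ subject to having sum zero at every vertex.

\begin{claim}\label{c:Y}
Let $Y=\sum_v\xi_v^2/\max\{1,W_v\}$. Then $\ex(e^{Y/16}\mid\cS)\le e^{C_0W}$ for an absolute constant $C_0$.
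\end{claim}

\begin{proof}
Fix $\cS$, a set $U\subseteq V$, and real numbers $(t_v)_{v\in U}$. At every vertex outside $U$, pair the positive edges with the negative ones uniformly at random. Given these pairings, the edges of $G\triangle G'$ split into closed trails avoiding $U$ and trails with both ends in $U$. The signs alternate along each trail, and are otherwise uniform subject to the constraints at $U$.

Consider a trail with ends $u,u'\in U$ and end edges $e,e'$, which may coincide. It contributes $\sigma_e(\bfe_u\pm\bfe_{u'})$ to the constraints, and $\sigma_e(t_uw_e\pm t_{u'}w_{e'})$ to $\sum_{v\in U}t_v\xi_v$. So Lemma~\ref{lem:sign} gives
\[
\ex\Big(\exp\Big(\sum_{v\in U}t_v\xi_v\Big)\,\Big|\,\cS\Big)\le\exp\Big(C|U|+2\sum_{v\in U}t_v^2W_v\Big).
\]
Suppose that $W_v>0$ on $U$. Take $t_v=\gamma_v/\sqrt{8W_v}$ with independent standard normal variables $\gamma_v$, and average over them. This gives
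\[
\ex\Big(\exp\Big(\frac1{16}\sum_{v\in U}\frac{\xi_v^2}{W_v}\Big)\,\Big|\,\cS\Big)\le e^{C|U|}\,2^{|U|/2}=e^{C_0|U|}.
\]
Let $U_x=\{v:W_v>x\}$, which is determined by $\cS$. Then $Y=\int_0^1\sum_{v\in U_x}\xi_v^2/W_v\,dx$. By H\"older's inequality,
\[
\ln\ex(e^{Y/16}\mid\cS)\le\int_0^1C_0|U_x|\,dx\le C_0W.\qedhere
\]
\end{proof}

Let $\psi_v=\xi_v\ind{|\xi_v|\le1}$. This has mean zero, by the symmetry between $G$ and $G'$. Considering the cases $W_v\le1$ and $W_v>1$, we see that both $\psi_v^2$ and $|\xi_v-\psi_v|$ are at most $\xi_v^2/\max\{1,W_v\}+W_v$. Hence
\begin{equation}\label{eq:trunc}
2\sum_ew_e\sigma_e=\sum_v\xi_v\le\sum_v\psi_v+Y+W,\qquad\sum_v\ex\psi_v^2\le\ex(Y+W)\le Cs^2(w).
\end{equation}
The last inequality uses Claim~\ref{c:Y} and Jensen's inequality.

Each $\psi_v$ is a function of the pair $(N_G(v),N_{G'}(v))$. These pairs are $\eta$-independent under every pinning, with $\eta\ge2$ as in the proof of Theorem~\ref{thm:stars}. To see this, write $\Var u=\ex\Var(u\mid G')+\Var\ex(u\mid G')$, and apply Theorem~\ref{thm:stars}(a) to $G$ in the first term and to $G'$ in the second. So Lemma~\ref{lem:tilt} applies to $\sum_v\psi_v$.

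Let $\lambda_0=1/(12\eta)<1/16$ and $C_1=C_0+1$. By Jensen's inequality over $G'$, then~\eqref{eq:trunc} and Cauchy--Schwarz, and finally Lemma~\ref{lem:tilt} and Claim~\ref{c:Y},
\[
e^{\Lambda(\lambda_0w)}\le\ex e^{\lambda_0\sum_ew_e\sigma_e}
\le\Big(\ex e^{\lambda_0\sum_v\psi_v}\Big)^{1/2}\Big(\ex e^{\lambda_0(Y+W)}\Big)^{1/2}
\le e^{Cs^2(w)}\big(\ex e^{C_1W}\big)^{1/2}.
\]
Let $m_e\in\{0,1\}$ be a most likely value of $X_e$. Then $\sigma_e^2\le|X_e-m_e|+|X_e'-m_e|$, so by independence
\[
\big(\ex e^{C_1W}\big)^{1/2}\le\ex\exp\Big(2C_1\sum_ew_e^2|X_e-m_e|\Big).
\]
The last exponent is an affine function of the $X_e$, with coefficients $\pm2C_1w_e^2$ and mean at most $4C_1s^2(w)$. After rescaling $w$, we have shown that there is an absolute constant $C_2$ such that every vector $w$ satisfies
\[
\Lambda(w)\le C_2s^2(w)+\Lambda(w')\qquad\text{for some $w'$ with }|w'_e|\le C_2w_e^2.
\]
If $\max_e|w_e|\le1/(2C_2)$, then $|w'_e|\le|w_e|/2$. Iterating, and using the continuity of $\Lambda$ at $0$, we obtain $\Lambda(w)\le\frac43C_2s^2(w)$. This is the first assertion of Theorem~\ref{thm:edges}. The variance bound follows by letting $\lambda\to0$. The tail bound follows from Markov's inequality with $\lambda=\pm ct/(s^2+t)$. \qed

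\section{Proof of Theorem~\ref{thm:cuts}: connectivity}\label{sec:cuts}

We follow Karger's argument for independent edges~\cite{Kar}. Give each edge $e$ of $\Gamma$ the weight $p_e$. By Karger's cut-counting theorem, for each integer $j\ge1$ there are at most $n^{2j}$ cuts of weight at most $j\mu_*$. By Theorem~\ref{thm:edges}, a cut with $\mu(S)\ge j\mu_*$ violates the conclusion with probability at most $2e^{-c\eps^2j\mu_*}$. So the probability that some cut violates it is at most
\[
\sum_{j\ge1}2n^{2(j+1)}e^{-c\eps^2j\mu_*}.
\]
This is at most $1/n$ when $\mu_*\ge C\eps^{-2}\ln n$ and $C$ is large enough. \qed

\end{document}
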